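\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\bS}{\mathbb S}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bT}{\mathbb T}
\newcommand{\rd}{\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\medskip #1$^0$.~}
\newcommand{\epr}{\hfill$\square$\par\medskip}

\title{Spherical cap discrepancy for a single radius:\\
which radii force Beck's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Beck, for any $N$ points on the sphere $\bS^2$ there is a cap
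with discrepancy at least $cN^{1/4}$. Bilyk, Mastrianni and Steinerberger
showed that certain special radii can be prescribed in advance, and asked which
radii have this property. We give a complete answer. A radius $r$ forces
discrepancy of order $N^{1/4}$ if and only if $2r/\pi$ is a reduced fraction
$p/q$ with $p\not\equiv q\pmod 4$. For every other radius there are $N$--point
sets whose discrepancy is $o(N^{1/4})$ uniformly over all caps of that radius,
although it is never below $cN^{1/6}$ unless the caps are hemispheres. On
$\bS^d$, $d\ge3$, we obtain the corresponding criterion for a class of radii
containing all rational multiples of $\pi$. The method adapts a technique of
Belomestny and Goldenshluger for deconvolution with vanishing characteristic
functions.
\end{abstract}

\section{Introduction}

\subsection{Problem formulation and background}
Let $\sigma$ be the normalized surface measure on $\bS^d$, $d\geq 2$, and let
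$B(x,r)$ be a cap with centre $x$ and geodesic radius $r\in(0,\pi)$. The
discrepancy function of an $N$--point set $P\subset\bS^d$ is
\[
 D_P(x):=\#\big(P\cap B(x,r)\big)-N\sigma\big(B(x,r)\big).
\]
The radius is kept fixed, and the quantities of interest are
\[
 \Delta_2(N,r):=\inf_{\#P=N}\|D_P\|_{L_2(\sigma)},\qquad
 \Delta_\infty(N,r):=\inf_{\#P=N}\ \sup_x|D_P(x)|,
\]
where the supremum extends over both open and closed caps. Clearly
$\Delta_2\le\Delta_\infty$.

Beck \cite{Beck} proved that the root mean square of $D_P$, taken over centres
\emph{and over radii}, is at least $cN^\gamma$, where
\[
 \gamma:=\frac12-\frac1{2d}.
\]
We call $N^\gamma$ the \emph{standard order}. A theorem of Matou\v sek
\cite{Mat95} implies $\Delta_\infty(N,r)\le CN^\gamma$ for every $r$. Beck's
argument needs the average over radii because $D_P$ is a convolution with the
indicator of a cap. The Fourier coefficients of this indicator oscillate and
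may be nearly zero, so irregularities of $P$ at the corresponding frequencies
are almost invisible. This leads to two questions, raised by Bilyk, Mastrianni
and Steinerberger \cite[Section~1.2]{BMS} with emphasis on $\bS^2$.
\begin{itemize}
\item[(i)] For which radii is the discrepancy of every point set at least of
the standard order?
\item[(ii)] For which radii are there point sets with smaller discrepancy?
\end{itemize}

The available results concern sufficient conditions in (i). Montgomery
\cite[Chapter~6]{Mont} showed that on the two--dimensional torus the pair of
radii $1/4$, $1/2$ is enough. Brandolini, Gariboldi and Gigante \cite{BGG}
proved the same for the pair $r$, $2r$ on $\bS^d$ when
$d\not\equiv1\pmod4$. For almost every single radius they obtained
$\Delta_2(N,r)\ge cN^{1/2-3/(2d)-\varepsilon}$, a bound that does not grow if
$d\le3$. The first single--radius bounds of the standard order are due to
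\cite{BMS}. They hold for those rational multiples of $\pi$ at which the
Fourier coefficients of the cap stay away from their zeros, for instance for
$r=\pi/3$ and $r=\pi/4$ on $\bS^2$. Brandolini, Gariboldi, Gigante and Monguzzi
\cite{BGGM} extended this to compact two--point homogeneous spaces. No such
radii exist if $d\equiv1\pmod 4$, and $\bS^5$ is singled out in \cite{BMS} as
the first open case. On tori of these dimensions, lattices are known to have
slightly smaller mean square discrepancy than the standard one \cite{PS}.

It is suggested in \cite{BMS} that the bound $N^{1/4}$ might hold on $\bS^2$
for many more radii, and question (ii) is described there as wide open. As far
as we know, the hemisphere was the only cap for which the bound was known to
fail.

The main result of this paper answers both questions on $\bS^2$:
\begin{quote}
\emph{If $2r/\pi=p/q$ in lowest terms and $p\not\equiv q\pmod4$, then
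$\Delta_2(N,r)\asymp\Delta_\infty(N,r)\asymp N^{1/4}$. For all other radii,
$\Delta_\infty(N,r)=o(N^{1/4})$ as $N\to\infty$.}
\end{quote}
Thus only countably many radii force the standard order. The principal
contribution is the second assertion, which requires a new construction of
point sets. We also show that $\Delta_2(N,r)\geq cN^{1/6}$ on $\bS^2$ for every
$r\ne\pi/2$. In higher dimensions we characterize the radii that force the
standard order within a class containing all rational multiples of $\pi$. On
$\bS^5$ no radius in this class does.

Our approach comes from the paper of Belomestny and Goldenshluger \cite{BG} on
density deconvolution, and Section~\ref{sec:idea} explains the connection.
Section~\ref{sec:radius} states the conditions on the radius and gives
examples. Lower bounds are presented in Section~\ref{sec:lower}.
Section~\ref{sec:construction} develops the ingredients of the construction,
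and Section~\ref{sec:upper} contains the resulting upper bound.
Section~\ref{sec:conclusion} lists what remains open. All proofs are collected
in the Appendix.

\subsection{Notation}
We put
\[
 \lambda:=\frac{d-1}2,\qquad \kappa:=\frac{\pi\lambda}2,
\]
so that $\gamma=\lambda/d$. Positive constants $c$, $C$ may change from line
to line. Unless stated otherwise they depend on $d$ and $r$ only.

Let $G_n$ be the Gegenbauer polynomial of degree $n$ and index $\lambda$,
normalized by $G_n(1)=1$, and let $d_n\asymp (n+1)^{d-1}$ be the dimension of
the space of spherical harmonics of degree $n$. Define
\[
 \widehat g_n:=\int_{B(x,r)}G_n(x\cdot y)\,\rd\sigma(y),\qquad
 E_n:=\sum_{x,y\in P}G_n(x\cdot y).
\]
By the addition formula $0\le E_n\le N^2$, and Parseval's identity reads
\begin{equation}\label{eq:parseval}
 \|D_P\|_{L_2(\sigma)}^2=\sum_{n\ge1}d_n\,\widehat g_n^{\,2}\,E_n .
\end{equation}
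For fixed $\theta,r\in(0,\pi)$ there are $c(\theta),c'(r)>0$ such that
\begin{align}
 G_n(\cos\theta)&=c(\theta)\,n^{-\lambda}
 \big\{\cos((n+\lambda)\theta-\kappa)+O(1/n)\big\},\label{eq:G}\\
 \widehat g_n&=c'(r)\,n^{-\lambda-1}
 \big\{\sin((n+\lambda)r-\kappa)+O(1/n)\big\}.\label{eq:g}
\end{align}
The first formula is \cite[Theorem~8.21.8]{Szego}. The second follows from it,
since $\widehat g_n$ is a multiple, independent of $n$, of the value at $\cos r$
of the normalized Gegenbauer polynomial of degree $n-1$ and index $\lambda+1$.

\section{General idea}\label{sec:idea}

\subsection{One--sided series}
In \cite{BG} a convolution whose transform has zeros is inverted as follows.
The transform is split into a zero--free part and factors of the form
$1-\zeta$, where $\zeta$ represents a translation multiplied by a unimodular
constant. The reciprocal of $1-\zeta$ is expanded into a one--sided series of
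translations, and the series is cut off:
\begin{equation}\label{eq:series}
 (1-\zeta)(1+\zeta+\dots+\zeta^{j-1})=1-\zeta^j .
\end{equation}
The whole effect of the zeros is then contained in the remainder $\zeta^j$.
It involves only a distant translate of the unknown density, and moment
conditions make it small.

By (\ref{eq:g}), a cap has the same structure to leading order, with
\[
 \zeta_n:=e^{2i((n+\lambda)r-\kappa)},\qquad
 |1-\zeta_n|=2\,|\sin((n+\lambda)r-\kappa)|.
\]
The multiplier $\zeta_n$ moves waves by the distance $2r$ along great circles.
On the sphere the remainder cannot be sent to infinity. It comes back, and the
next lemma identifies the phase with which it does so.

\begin{lemma}\label{lem:remainder}
Let $j\ge1$ and $l$ be integers, and let $\theta=2jr-l\pi$. Then for all even
$n\ge2$
\[
 \big|e^{i(n+\lambda)\theta}-e^{2i\kappa(j-l)}\big|
 \le Cj\,\big(n^{\lambda+1}|\widehat g_n|+n^{-1}\big).
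\]
\end{lemma}

If $\theta=0$ and $e^{2i\kappa(j-l)}\neq1$, the finite series inverts the
convolution on even harmonics of large degree. If $\theta\in(0,\pi)$, the
remainder refers to pairs of points at distance about $\theta$. With a suitable
phase it can be discarded, because the number of such pairs is non--negative.
Positivity thus replaces the moment conditions of \cite{BG}.

\subsection{Hiding irregularities}
Identity (\ref{eq:series}) also says that a one--sided sum of translates of a
wave is annihilated by $1-\zeta$, except at its two ends. We use such sums to
perturb the uniform density in a way that caps of radius $r$ barely detect. The
minimax lower bounds of \cite{BG} likewise use perturbations placed at the
zeros of the transform. Here, however, the perturbation has to be large. It
must move nearly all the mass onto a sparse family of thin strips while keeping
the density non--negative. A measure of this kind can be approximated by $N$
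points with an error below the standard order.

\section{Radius of the caps}\label{sec:radius}

\subsection{Assumptions}
The first condition says that the remainder returns to its starting point, or
to the antipode, with a non--trivial phase.

\begin{assumption}\label{as:phase}
$2r/\pi=p/q$ with coprime positive integers $p,q$, and $(d-1)(q-p)$ is not
divisible by $4$.
\end{assumption}

The second condition is used only in the construction of point sets.

\begin{assumption}\label{as:approx}
$\displaystyle\liminf_{q\to\infty}\ q^{\lambda(\lambda+1)}
\dist(2qr/\pi,\bZ)=0$, where $q$ runs over the integers.
\end{assumption}

\begin{remark}\label{rem:as}
(i). If $d=2$ then $\lambda(\lambda+1)=3/4<1$, so
Assumption~\ref{as:approx} holds for \emph{every} $r$ by Dirichlet's theorem.
If $d\ge3$, it holds on a dense $G_\delta$ set of measure zero that contains all
rational multiples of $\pi$.

(ii). Both assumptions, as well as $\Delta_2$ and $\Delta_\infty$, are
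unchanged when $r$ is replaced by $\pi-r$.
\end{remark}

\subsection{Examples of radii}
\begin{example}[Hemispheres]\label{ex:hemi}
For $r=\pi/2$ we have $p=q=1$, and Assumption~\ref{as:phase} fails. Taking
antipodal pairs in general position, and one more point if $N$ is odd, gives
$\Delta_\infty(N,\pi/2)\le d+1$.
\end{example}

\begin{example}[Even dimensions]
Assumption~\ref{as:phase} means that $p\not\equiv q\pmod4$. It holds for
$r=\pi/3$, $\pi/4$ and $\pi/6$, and fails for $r=\pi/10$ and $r=3\pi/14$. On
$\bS^2$ the sine in (\ref{eq:g}) vanishes infinitely often both for $r=\pi/6$
and for $r=\pi/10$. This happens at odd $n$ in the first case and at even $n$
in the second.
\end{example}

\begin{example}[Odd dimensions]
If $d\equiv3\pmod4$, Assumption~\ref{as:phase} means that $q-p$ is odd. If
$d\equiv1\pmod4$, it never holds.
\end{example}

\section{Lower bounds on the discrepancy}\label{sec:lower}

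\begin{theorem}\label{th:sufficient}
Under Assumption~\ref{as:phase}, $\Delta_2(N,r)\ge cN^\gamma$ for all $N$.
\end{theorem}

\begin{theorem}\label{th:all}
Let $d$ be even and $r\ne\pi/2$. Then $\Delta_2(N,r)\ge cN^{1/2-1/(d+1)}$ for
all $N$.
\end{theorem}

\begin{remark}
(i). Theorem~\ref{th:sufficient} covers more radii than the statements for
spheres in \cite{BMS,BGGM}, for example $r=\pi/6$ on $\bS^2$. It can, however,
be deduced from the theorem of \cite{BGGM} for real projective spaces by
identifying antipodal points. We include the short direct proof.

(ii). Theorem~\ref{th:all} improves the exponent $1/2-3/(2d)-\varepsilon$ of
\cite{BGG} and holds for every radius except the one in
Example~\ref{ex:hemi}. In particular, on $\bS^2$ the hemisphere is the only cap
for which the discrepancy can stay bounded. Both proofs combine
Lemma~\ref{lem:remainder} with the Cassels--Montgomery device of keeping only
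the diagonal terms of a non--negative kernel \cite{Mont}.
\end{remark}

\section{Construction of point sets}\label{sec:construction}
Throughout this section $0<r<\pi/2$.

\subsection{Representation of cap integrals}
We use latitude coordinates continued along whole meridian circles:
\[
 \Pi(v,y):=(\sin v,\ y\cos v)\in\bS^d,\qquad
 v\in\bR/2\pi\bZ,\quad y\in\bS^{d-1}.
\]
A point other than a pole has two preimages, $(v,y)$ and $(\pi-v,-y)$. For a
function $F(v,y)$ vanishing near $\{\cos v=0\}$, let $\Pi_*F(x)$ be the sum of
its values over the preimages of $x$. In these coordinates $\rd\sigma$ is
proportional to $|\cos v|^{2\lambda}\rd v\,\rd y$. Put
$\varphi(y):=\arccos y_1$. Away from $\{y_1=\pm1\}$ this function is smooth and
has gradient of length one on $\bS^{d-1}$.

\begin{lemma}\label{lem:caps}
Let $\alpha(v)$ be smooth and vanish near the points $\pi/2$, $\pi/2\pm r$
modulo $\pi$. Let $\beta(y)$ be smooth and vanish near $\{y_1=\pm1\}$. Let $z(v)$
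be a real function with $z'=1$ near the support of $\alpha$. Fix $\xi>0$ and
$\omega\in\bR$, and put $\mu=\omega^2/(2\xi)$ and
\[
 f=\Pi_*\Big(|\cos v|^{-\lambda}\alpha(v)\beta(y)\,
 e^{iR\xi z(v)+i\sqrt R\,\omega\varphi(y)}\Big).
\]
Then the following holds as $R\to\infty$, uniformly in $x\in\bS^d$.
\begin{itemize}
\item[{\rm(a)}] With a complex constant $c_*$ depending only on $d$ and $r$,
\[
 \int_{B(x,r)}f\,\rd\sigma=\frac{c_*}{(R\xi)^{\lambda+1}}
 \sum_{\Pi(v,y)=x}\frac{\beta(y)}{|\cos v|^{\lambda}}\,
 e^{i\sqrt R\,\omega\varphi(y)-i\mu\tan v}\,(U_+-U_-)+O(R^{-\lambda-3/2}),
\]
where $s_\pm:=\operatorname{sgn}\big(\cos v\cos(v\pm r)\big)$ and
\[
 U_\pm:=\alpha(v\pm r)\exp\big\{iR\xi z(v\pm r)+i\mu\tan(v\pm r)
 \mp i\kappa s_\pm\big\}.
\]
Terms in which $\alpha$ or $\beta$ vanishes are understood to be zero.
\item[{\rm(b)}] $\int_{\bS^d}f\,\rd\sigma=O(R^{-d-1})$. Uniformly in all small
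$h>0$, the integral of $f$ over $\{x':|\dist(x,x')-r|\le h\}$ is
$O(hR^{-\lambda})$.
\end{itemize}
\end{lemma}

The difference $U_+-U_-$ is the factor $1-\zeta$ written in physical space. The
slower oscillation in $y$ contributes the phase $\mu\tan v$, and we will tune
this phase so that the two terms cancel. A similar mechanism underlies the
Talbot self--imaging effect in optics.

\subsection{A concentrated pattern with adjustable phases}
A function of one angle $s$ that is concentrated near a point contains many
harmonics $e^{iks}$. Their phases cannot be tuned independently, since $\mu$ is
homogeneous of degree one in $(\xi,\omega)$. We therefore shift the peak by an
amount that depends on auxiliary angles, in such a way that no two frequency
vectors are proportional. Write $\bT=\bR/2\pi\bZ$.

\begin{lemma}\label{lem:pattern}
For any $\delta,w\in(0,1)$ there exist an integer $K$, functions $\chi$ and
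$\psi$ on $\bT^K$, a finite set $\Lambda\subset\{1,\dots,K\}\times\bZ^K$, and a
trigonometric polynomial
\[
 H(s,t)=2\operatorname{Re}\sum_{k=1}^Ke^{iks}H_k(t),\qquad
 H_k(t)=\sum_{m:\,(k,m)\in\Lambda}c_{k,m}e^{im\cdot t},
\]
with the following properties.
\begin{itemize}
\item[{\rm(a)}] $|H_k|\le2$ and $H\ge-1-\delta$. Moreover,
$H(s,t)\le-\chi(t)+2\delta$ unless
\begin{equation}\label{eq:peak}
 \chi(t)>0\quad\text{and}\quad\dist(s+\psi(t),2\pi\bZ)\le w .
\end{equation}
\item[{\rm(b)}] $\psi$ is real and constant on each box cut out by the
hyperplanes $t_k\in(\pi/k)\bZ$. Further, $\chi(t)=\prod_k\chi_k(t_k)$, where
$\chi_k:\bT\to[0,1]$ is smooth, vanishes near $(\pi/k)\bZ$, and has mean at
least $1-\delta/K$.
\item[{\rm(c)}] There are $b\in\bR^K$ and arbitrarily small vectors
$a\in(\bR\setminus\{0\})^K$ for which the numbers
\[
 \mu_{k,m}:=\frac{(b\cdot m)^2}{k+a\cdot m},\qquad(k,m)\in\Lambda,
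\]
are linearly independent over $\bQ$.
\end{itemize}
\end{lemma}

\subsection{From measures to point sets}
The last ingredient turns concentration into a gain in discrepancy. Its proof
follows the partial colouring method with chaining; see \cite{Mat95,Mat99,LM}.

\begin{lemma}\label{lem:round}
Fix $C_0\ge1$ and $\delta\in(0,1/2)$. Let $N$ be large enough in terms of $d$,
$C_0$ and $\delta$, and put
\begin{equation}\label{eq:N0}
 N_0:=\lceil\delta^{-\gamma}N\rceil,\qquad h:=\delta N_0^{-1/d}.
\end{equation}
Let $\nu$ be an absolutely continuous probability measure on $\bS^d$ such that
\begin{itemize}
\item[{\rm(i)}] $\nu(E)\ge1-C_0\delta$ for a union $E$ of at most
$C_0\delta N_0$ disjoint Borel sets of diameter at most $h$;
\item[{\rm(ii)}] $\nu\{x':|\dist(x,x')-r|\le h\}\le C_0h$ for all $x$.
\end{itemize}
Then there is an $N$--point set $P$ such that, for all open or closed caps $B$
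of radius $r$,
\[
 |\#(P\cap B)-N\nu(B)|\le C\delta^{\gamma(1-\gamma)}N^\gamma,
\]
where $C$ depends on $d$ and $C_0$ only.
\end{lemma}

\section{Upper bound: necessity of the phase condition}\label{sec:upper}

\begin{theorem}\label{th:necessary}
Let $d\ge2$. If Assumption~\ref{as:approx} holds and
Assumption~\ref{as:phase} does not, then
\[
 \lim_{N\to\infty}N^{-\gamma}\Delta_\infty(N,r)=0 .
\]
\end{theorem}

Together with Theorem~\ref{th:sufficient} and Remark~\ref{rem:as}(i), this gives
the announced characterization.

\begin{corollary}\label{cor:main}
On $\bS^2$ the following statements are equivalent for every $r\in(0,\pi)$:
\begin{itemize}
\item[{\rm(a)}] $2r/\pi=p/q$ in lowest terms with $p\not\equiv q\pmod4$;
\item[{\rm(b)}] $\inf_N N^{-1/4}\Delta_2(N,r)>0$;
\item[{\rm(c)}] $\limsup_{N\to\infty}N^{-1/4}\Delta_\infty(N,r)>0$.
\end{itemize}
\end{corollary}

\begin{remark}
(i). In \cite{BMS} caps are indexed by their height $\cos r$. By Niven's
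theorem, the only rational heights in $(-1,1)$ with $r/\pi\in\bQ$ are $0$ and
$\pm1/2$. Hence $\pm1/2$ are the only rational heights that force the order
$N^{1/4}$.

(ii). In every dimension, a rational multiple of $\pi$ forces the standard order
if and only if it satisfies Assumption~\ref{as:phase}. On $\bS^5,\bS^9,\dots$
none does.
\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

1.~For $d\ge3$ we do not settle the radii that violate
Assumption~\ref{as:approx}, and these have full measure. The assumption enters
because waves that travel along meridians focus at the poles, where their
amplitude grows like $|\cos v|^{-\lambda}$. They have to be cut off there to
keep the density non--negative. Our estimate of the cost of this cut--off is
sufficient for all radii only when $d=2$.

\smallskip
2.~Theorem~\ref{th:necessary} gives no rate, since its proof uses Kronecker's
theorem. On $\bS^2$, for $r\ne\pi/2$ violating Assumption~\ref{as:phase}, the
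exact order of the discrepancy lies between $N^{1/6}$ and $o(N^{1/4})$ and
remains to be determined.

\smallskip
3.~The point sets are tailored to one radius, and this is unavoidable. By
\cite{BGG}, if $r<\pi/2$ and $d\not\equiv1\pmod4$, the same sets have
discrepancy of at least the standard order for caps of radius $2r$.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{Proof of Lemma~\ref{lem:remainder}}
By (\ref{eq:series}) and (\ref{eq:g}),
\[
 |1-\zeta_n^j|\le j|1-\zeta_n|\le Cj\,(n^{\lambda+1}|\widehat g_n|+n^{-1}).
\]
For even $n$ we have $e^{i(n+\lambda)l\pi}=e^{2i\kappa l}$. Hence
$\zeta_n^j=e^{i(n+\lambda)\theta}e^{-2i\kappa(j-l)}$, and the claim follows.
\epr

\subsection*{Proof of Theorem~\ref{th:sufficient}}
\step{1} For $R\ge1$ put $Q=(\sum d_nG_n)^2/\sum d_n$, both sums being over
even $n\le R/2$. Then $Q\ge0$, $\int Q(x\cdot y)\,\rd\sigma(y)=1$ and
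$Q(1)\ge cR^d$. We can write $Q=\sum k_nd_nG_n$, where $k_n=0$ unless $n$ is
even and $n\le R$. Here
$k_n=\int Q(x\cdot y)G_n(x\cdot y)\,\rd\sigma(y)\le1$. Also $k_n\ge0$, because
the square of a positive definite kernel is positive definite. Keeping only the
diagonal terms we get
\begin{equation}\label{eq:CM}
 \sum_n k_nd_nE_n=\sum_{x,y\in P}Q(x\cdot y)\ge cNR^d .
\end{equation}

\step{2} Apply Lemma~\ref{lem:remainder} with $j=q$, $l=p$ and $\theta=0$. By
Assumption~\ref{as:phase}, $e^{2i\kappa(q-p)}=i^{(d-1)(q-p)}\ne1$. Therefore
$n^{\lambda+1}|\widehat g_n|\ge c$ for all even $n\ge n_0$, where
$n_0=n_0(d,r)$. The terms with $n<n_0$ contribute at most $CN^2$ to
(\ref{eq:CM}). Since $2\lambda+2=d+1$, (\ref{eq:parseval}) gives
\[
 cNR^d\le CN^2+CR^{d+1}\|D_P\|^2_{L_2(\sigma)}.
\]
Taking for $R$ a large constant multiple of $N^{1/d}$ yields
$\|D_P\|_{L_2(\sigma)}^2\ge cN^{1-1/d}$.
\epr

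\subsection*{Proof of Theorem~\ref{th:all}}
We may assume that $r<\pi/2$. Since $\kappa$ is an odd multiple of $\pi/4$,
there is $m\in\{1,2\}$ with $\cos((2m-1)\kappa)=-1/\sqrt2$. Since
$0<1-2r/\pi<1$, there is an integer $j\geq1$ with $m-1<j(1-2r/\pi)<m$. Put
$l=j-m$. Then $\theta=2jr-l\pi\in(0,\pi)$. By (\ref{eq:G}) and
Lemma~\ref{lem:remainder}, for even $n\in[n_0,R]$ with $n_0$ large enough,
\begin{align*}
 G_n(\cos\theta)
 &\le c(\theta)n^{-\lambda}\big(-1/\sqrt2+Cn^{\lambda+1}|\widehat g_n|+C/n\big)\\
 &\le-cn^{-\lambda}+Cn^{\lambda+2}\widehat g_n^{\,2}
 \ \le\ -cR^{-\lambda}+CR^{\lambda+2}\widehat g_n^{\,2}.
\end{align*}
The function $\sum_nk_nd_nG_n(\cos\theta)G_n(x\cdot y)$ is the mean of
$Q(x\cdot y')$ over the points $y'$ at distance $\theta$ from $y$, so it is
non--negative. Summing it over $x,y\in P$ and using (\ref{eq:CM}) and
(\ref{eq:parseval}), we obtain
\[
 0\le\sum_nk_nd_nG_n(\cos\theta)E_n
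 \le CN^2-cNR^{d-\lambda}+CR^{\lambda+2}\|D_P\|_{L_2(\sigma)}^2 .
\]
Here $d-\lambda=\lambda+1$. If $R$ is a large constant multiple of
$N^{1/(\lambda+1)}$, it follows that
$\|D_P\|_{L_2(\sigma)}^2\ge cN/R\geq cN^{1-2/(d+1)}$.
\epr

\subsection*{Proof of Lemma~\ref{lem:caps}}
\step{1} By a partition of unity we may assume that $\alpha$ is supported in a
short interval. Then $(v,y)$ are coordinates near the support of $f$, and
$z(v)-v$ is a constant, which we may take to be zero. Put $\epsilon=R^{-1/2}$
and write $f=Ae^{iR\Phi}$, where
\[
 A=|\cos v|^{-\lambda}\alpha(v)\beta(y),\qquad
 \Phi=\xi v+\epsilon\omega\varphi(y).
\]
We treat $\epsilon$ as a small smooth parameter. We have $|\nabla\Phi|\ge\xi$,
and with $X=\nabla\Phi/|\nabla\Phi|^2$,
\[
 Ae^{iR\Phi}=\frac1{iR}\Big\{\operatorname{div}(e^{iR\Phi}AX)
 -e^{iR\Phi}\operatorname{div}(AX)\Big\}.
\]
Applying this identity $d+1$ times shows that
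$\int_{\bS^d}f\,\rd\sigma=O(R^{-d-1})$. For $B=B(x,r)$ with outer normal
$\mathbf n$, it also gives, with respect to the Riemannian measures,
\begin{equation}\label{eq:boundary}
 \int_Bf=\frac1{iR\xi}\int_{\partial B}
 \big(A\,\partial_{\mathbf n}v+O(\epsilon)\big)e^{iR\Phi}+O(R^{-d-1}).
\end{equation}
The term $O(\epsilon)$ is of this order together with all its derivatives, and
it vanishes outside the support of $A$.

\step{2} If $x$ is close to a pole, then $\partial B$ misses the support of $A$
and $\alpha(v\pm r)=0$, so (a) holds. Otherwise $x$ lies on a unique meridian
circle. A point of $\partial B$ is critical for the latitude exactly when the
geodesic joining it to $x$ is a meridian. Thus the critical points in the
support of $A$ have coordinates $(v\pm r,y)$ with $\Pi(v,y)=x$. At these points
$\partial_{\mathbf n}v=\pm1$.

The point $\Pi(v',y')$ lies on $\partial B$ if and only if
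\[
 \sin v\sin v'+(y\cdot y')\cos v\cos v'=\cos r .
\]
Near $(v\pm r,y)$ this gives, with $\varrho=|\cos(v\pm r)|\dist(y,y')$,
\[
 v'=v\pm r+\tfrac12L_\pm\varrho^2+O(\varrho^4),\qquad
 L_\pm:=\mp\frac{\cos v}{\sin r\,\cos(v\pm r)}.
\]
So for $\epsilon=0$ the Hessian of $\Phi$ on $\partial B$ is $\xi L_\pm$ times
the identity matrix of order $d-1$. It is uniformly non--degenerate, because
$x$ stays away from the poles.

\step{3} At $(v\pm r,y)$ the gradient of $\varphi$ is tangent to $\partial B$
and has length $|\cos(v\pm r)|^{-1}$. For small $\epsilon$ the critical point
therefore moves by $O(\epsilon)$, and the critical value of $\Phi$ is
\[
 \xi(v\pm r)+\epsilon\omega\varphi(y)
 -\frac{\epsilon^2\omega^2}{2\xi L_\pm\cos^2(v\pm r)}+O(\epsilon^3).
\]
The third term, with its sign, equals
$\epsilon^2\mu\,(\tan(v\pm r)-\tan v)$. We apply the stationary phase theorem
with parameters \cite[Theorems~7.7.1 and~7.7.6]{Horm} to (\ref{eq:boundary}).
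Each critical point contributes the value of the integrand multiplied by
\[
 \Big(\frac{2\pi}{R\xi|L_\pm|}\Big)^{\lambda}
 e^{i\kappa\operatorname{sgn}L_\pm},
\]
with an error $O(\epsilon R^{-\lambda})$ that is uniform in $x$ by compactness.
Since $\operatorname{sgn}L_\pm=\mp s_\pm$ and
\[
 |\cos(v\pm r)|^{-\lambda}|L_\pm|^{-\lambda}=(\sin r)^\lambda|\cos v|^{-\lambda},
\]
statement (a) follows.

The same argument gives $\int_{\partial B(x,r')}f=O(R^{-\lambda})$ uniformly in
$x$ and in $r'$ close to $r$. Integration over $r'\in[r-h,r+h]$ completes the
proof of (b).
\epr

\subsection*{Proof of Lemma~\ref{lem:pattern}}
\step{1} Choose $K$ so large that the Fej\'er kernel
$F_K(s)=\sum_{|k|\le K}\big(1-\frac{|k|}{K+1}\big)e^{iks}\geq0$ is at most
$\delta$ whenever $\dist(s,2\pi\bZ)>w$. For $1\le k\le K$ define a step function
on $\bT$ by
\[
 \psi_k(u):=\frac{\pi l}{k^2}\quad\text{for }
 u\in\Big[\frac{\pi l}k,\frac{\pi(l+1)}k\Big),\quad l=0,\dots,2k-1 .
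\]
Put $\psi(t)=\sum_k\psi_k(t_k)$, and take $(\pi/k)$--periodic functions $\chi_k$
as in (b). The functions $f_k:=\big(1-\frac k{K+1}\big)\chi e^{ik\psi}$ are
smooth, and
\[
 \chi(t)\big\{F_K(s+\psi(t))-1\big\}
 =2\operatorname{Re}\sum_{k=1}^Ke^{iks}f_k(t).
\]
Let $H_k$ be a partial sum of the Fourier series of $f_k$ with
$|H_k-f_k|\le\delta/(2K)$, and let $\Lambda$ index its non--zero coefficients.
Then $H$ differs from the last display by at most $\delta$, which proves (a).

\step{2} The shift $t_k\mapsto t_k+\pi/k$ multiplies $f_k$ by $e^{i\pi/k}$.
Hence $m_k\equiv1\pmod{2k}$ for every $(k,m)\in\Lambda$. In particular $m\ne0$,
and $(k,m)$ is a primitive integer vector with positive first coordinate. No
two elements of $\Lambda$ are therefore proportional.

Choose $b$ with $b\cdot m\ne0$ for all $(k,m)\in\Lambda$. As functions of $a$,
the fractions $\mu_{k,m}$ have poles on pairwise distinct hyperplanes, so they
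are linearly independent. Each of the countably many non--trivial rational
relations thus holds only on a null set of vectors $a$. This proves (c).
\epr

\subsection*{Proof of Lemma~\ref{lem:round}}
\step{1} We use three known results. In the first two, $\mathcal F$ is a family
of sets that has at most $Cm^d$ different traces on any $m$ points.
\begin{itemize}
\item[(F1)] Any $m$ points can be coloured by $\pm1$ so that the sum of the
colours in every set of $\mathcal F$ is $O(m^\gamma)$ \cite{Mat95}.
\item[(F2)] For $s>0$, one can select $O((1+m/s)^d)$ traces of $\mathcal F$ on
given $m$ points so that every trace is within Hamming distance $s$ of a
selected one. This is Haussler's packing lemma \cite{Haussler}; see
\cite[Chapter~5]{Mat99} for this form.
\item[(F3)] Let $u_i\in\bR^m$ and $c_i\ge0$ be finitely many vectors and
numbers with $\sum_ie^{-c_i^2/16}\le m/16$, and let $x^0\in[-1,1]^m$. Then there
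is $x\in[-1,1]^m$ with at least $m/2$ coordinates equal to $\pm1$ and
$|u_i\cdot(x-x^0)|\le c_i|u_i|$ for all $i$. This is the theorem of Lovett and
Meka \cite{LM}, with their tolerance parameter sent to zero by compactness.
\end{itemize}
Let $\mathcal F$ consist of $\bS^d$, $E$, and all open and closed caps with radii
$r$, $r\pm h$. It satisfies the trace condition, because $m$ hyperspheres divide
$\bS^d$ into $O(m^d)$ faces. Until the last step, points may be repeated.

We first note a standard consequence of (F1). For every probability measure
$\nu'$ and every $m\geq1$ there are $m$ points, forming a multiset $P'$, with
\begin{equation}\label{eq:approx}
 |\#(P'\cap B)-m\nu'(B)|\le Cm^\gamma,\qquad B\in\mathcal F .
\end{equation}
Indeed, by the Vapnik--Chervonenkis law of large numbers, for large $J$ there
are $2^Jm$ points whose empirical measure is within $1/m$ of $\nu'$ on
$\mathcal F$. Halve this set $J$ times using (F1). Since $\bS^d\in\mathcal F$,
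the colour classes can be made equal without changing the order of the error.
The empirical measure changes on $\mathcal F$ by at most
$C\sum_{j\ge1}(2^jm)^{\gamma-1}\le Cm^{\gamma-1}$ in total, which gives
(\ref{eq:approx}).

\step{2} Let $P_0$ consist of $N_0$ points satisfying (\ref{eq:approx}) for
$\nu$. Give each of them the weight $N/N_0$. The total weight is $N$, and the
weight of a cap $B$ of radius $r$ differs from $N\nu(B)$ by at most
$CNN_0^{\gamma-1}$. By (i) and (ii), for large $N$ at most $2C_0\delta N_0$
points lie outside $E$, and each annulus in (ii) contains at most
\[
 V:=2C_0\delta N_0^{2\gamma}=2C_0\delta N_0^{1-1/d}
\]
points.

\step{3} Suppose that all weights lie in $[0,1]$ and that the number $m_0$ of
non--integer weights exceeds $6C_0\delta N_0$. Match the corresponding points in
pairs inside each of the sets forming $E$. At most $3C_0\delta N_0$ of them
remain unmatched, so there are $m\ge m_0/4$ pairs.

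Within a pair we may move weight from one point to the other. The admissible
amounts form an interval of length at most one that contains zero, and at each
of its endpoints one of the two weights is an integer. Parametrize these
intervals affinely by $x\in[-1,1]^m$, with $x^0$ corresponding to no change. The
weight of a cap $B$ of radius $r$ changes by $u_B\cdot(x-x^0)$. A coordinate of
$u_B$ has modulus at most $1/2$, and it vanishes unless $B$ separates the pair.
Both points of a separated pair lie in the annulus around $\partial B$. Hence
\[
 |u_B|^2\le V,\qquad
 |u_B-u_{B'}|^2\le\#\big(P_0\cap(B\triangle B')\big).
\]

By (F2), for each $j\ge1$ the vectors $u_B$ have a net of radius
$(2^{-j}V)^{1/2}$ and cardinality at most
$C(2^jN_0/V)^d\le C2^{jd}\delta^{-d}N_0$. For $j=0$ use the net $\{0\}$. Stop
when $2^{-j}V<1$; at that point the net contains all the $u_B$. Link each
element of the $j$-th net to a nearest element of the preceding one. Every $u_B$
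is then a sum of links, one for each $j\ge1$, and the $j$-th link has length at
most $(2^{1-j}V)^{1/2}$.

Assign the threshold $c_j=C_1(j+\log(1/\delta))^{1/2}$ to the links of level
$j$. If $C_1$ is large enough, then
\[
 \sum_{j\geq1}C2^{jd}\delta^{-d}N_0\,e^{-c_j^2/16}\le\delta N_0/16\le m/16 .
\]
So (F3) applies. It makes at least $m/2\ge m_0/8$ further weights integer, and
it changes the weight of every cap of radius $r$ by at most
\[
 \sum_{j\ge1}c_j(2^{1-j}V)^{1/2}\le C\big(\delta\log(1/\delta)\big)^{1/2}N_0^\gamma .
\]

\step{4} After $O(\log(1/\delta))$ repetitions of step 3$^0$, at most
$6C_0\delta N_0$ non--integer weights remain. Their sum is an integer $m$,
because the total weight is still $N$. If $m>0$, replace them by $m$ points of
weight one, applying (\ref{eq:approx}) to their normalized measure. We now have
$N$ points, and the total error is at most
\[
 C\Big\{NN_0^{\gamma-1}+\delta^{1/2}\log^{3/2}(1/\delta)N_0^\gamma
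 +(\delta N_0)^\gamma\Big\}\le C\delta^{\gamma(1-\gamma)}N^\gamma .
\]
Here we used (\ref{eq:N0}) and $\gamma<1/2$.

Finally, separate repeated points by a small perturbation. If the perturbations
tend to zero and the centres of caps tend to $x$, the counts eventually lie
between the original counts for the open and the closed cap centred at $x$.
Since $\nu(B(x,r))$ is continuous in $x$, compactness shows that a small enough
perturbation increases the error by at most one.
\epr

\subsection*{Proof of Theorem~\ref{th:necessary}}
By Remark~\ref{rem:as}(ii) and Example~\ref{ex:hemi} we may assume that
$0<r<\pi/2$. We speak of the \emph{rational case} if $2r/\pi=p/q$ in lowest
terms, and of the \emph{irrational case} otherwise. In the rational case, the
failure of Assumption~\ref{as:phase} means that
\begin{equation}\label{eq:closing}
 2\kappa(q-p)\in2\pi\bZ .
\end{equation}
Fix a small $\delta>0$. The objects chosen in steps 1$^0$--3$^0$ do not depend
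on $N$, and $N$ is taken large afterwards. Constants denoted by $C$ depend on
$d$ and $r$ only. We use the fact that for every $M$ the sphere has a partition
into $M$ cells of measure $1/M$ and diameter at most $CM^{-1/d}$ \cite{Leo}.

\step{1} \emph{Rotations and the main parameters.}
Let $W(x)=|\cos v|^{-\lambda}$ for $x=\Pi(v,y)$, and put
$\overline W=\int W\rd\sigma$. Take a partition into $M$ cells as above, a point
$e_i$ in each cell, and a rotation $O_i$ sending $e_i$ to a pole. Then
$W(O_ix)=(\sin\dist(x,e_i))^{-\lambda}$, and for every $T\ge1$ and every $x$
\[
 \frac1M\sum_{i=1}^M\min\{W(O_ix),T\}\le\overline W+C\big(T/M+M^{-1/d}\big).
\]
Indeed, boundedly many cells lie within distance $2CM^{-1/d}$ of $\pm x$, and
they contribute $O(T/M)$. If $e$ belongs to any other cell, the values of
$(\sin\dist(x,\cdot))^{-\lambda}$ at $e$ and at the chosen point of that cell
differ by at most $CM^{-1/d}\dist(e,\{\pm x\})^{-\lambda-1}$. This is integrable
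in $e$, since $\lambda+1<d$.

Given an integer $q\geq1$, put $T=(2q/\delta)^\lambda$. There is
$M\le C_\delta q^\lambda$, with $C_\delta$ independent of $q$, such that
\begin{equation}\label{eq:rot}
 \frac1M\sum_{i=1}^M\min\{W(O_ix),T\}\le\overline W+\delta,\qquad x\in\bS^d .
\end{equation}
Define
\[
 w:=\delta^{d+1}/M,\qquad\eta:=\delta\,(\delta^d/M)^{\lambda+1}.
\]

Let $Z=\{\pi/2,\ \pi/2\pm r\}+(\pi/q)\bZ$ and $S=\{v:\dist(v,Z)>\delta/q\}$.
Choose a smooth $(\pi/q)$--periodic function $\alpha_0$ with values in $[0,1]$
that vanishes outside $S$, equals one where $\dist(v,Z)\ge2\delta/q$, and
satisfies $|\alpha_0'|\le Cq/\delta$. Then
\[
 |\alpha_0(v+r)-\alpha_0(v-r)|\le C\delta^{-1}\dist(2qr/\pi,\bZ).
\]
In the rational case take for $q$ the denominator of $2r/\pi$, so that this
difference is zero. In the irrational case note that
$\eta\ge c_\delta q^{-\lambda(\lambda+1)}$. By Assumption~\ref{as:approx} we can
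choose $q$ so that
\begin{equation}\label{eq:slow}
 |\alpha_0(v+r)-\alpha_0(v-r)|\le\eta\quad\text{for all }v.
\end{equation}
In both cases, by the definition of $Z$,
\begin{equation}\label{eq:T}
 |\cos v|^{-\lambda}\le T\quad\text{if at least one of }v,\ v+r,\ v-r
 \text{ lies in }S .
\end{equation}

\step{2} \emph{The pattern.}
Apply Lemma~\ref{lem:pattern} with these $\delta$ and $w$, and put
\[
 \eta_0:=\eta\Big/\Big(2+\sum_{(k,m)\in\Lambda}|c_{k,m}|\Big).
\]
Choose $a$ and $b$ as in part (c) of that lemma, with $a$ so small that
\begin{itemize}
\item $|a\cdot m|\le\eta_0$ for all $(k,m)\in\Lambda$;
\item $\sum_kk|a_k|\le1$;
\item $2|a|$ is less than the distance from the support of $\chi$ to the
hyperplanes in part (b).
\end{itemize}

\step{3} \emph{One--sided chains of translates.}
We work on the circle $\bR/\pi\bZ$ and use a decomposition of Kakutani--Rokhlin
type. A \emph{tower} is a family of disjoint intervals $I+2rj$, $0\le j<J$,
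called its levels; the open interval $I$ is its base. Up to finitely many points,
$S$ is a disjoint union of finitely many towers, as follows.

In the rational case the bases are the components of
$S\cap(\pi/2,\pi/2+\pi/q)$. Here $J=q$, and $I+2rJ=I$ modulo $\pi$. In the
irrational case every orbit of $v\mapsto v+2r$ leaves $S$ within a bounded
number of steps in either direction. Splitting the orbits into maximal runs in
$S$ gives towers for which $I-2r$ and $I+2rJ$ do not meet $S$.

Regard the base $I$ as an interval of $\bR$. For $z\in I$ let $l_j$ be the
number of zeros of the cosine in $(z,z+2rj)$, and define the target phases
\[
 \Theta_j:=2\kappa(j-l_j),\qquad 0\le j<J .
\]
They do not depend on $z\in I$. Suppose that $v-r$ lies on level $j$ and $v+r$
on level $j+1$. If the cosine has no zero between these two points, then
$s_+=s_-=1$. Otherwise it has exactly one, and $s_+=-s_-$. In both cases
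\begin{equation}\label{eq:match}
 \Theta_{j+1}-\kappa s_+\equiv\Theta_j+\kappa s_-\pmod{2\pi}.
\end{equation}
In the rational case $l_q=p$. By (\ref{eq:closing}), relation (\ref{eq:match})
then also holds for the passage from the top level back to the base, with
$\Theta_q$ read as $\Theta_0=0$.

Let $\mathcal J=\{0,2,\dots,2J-2\}$ in the rational case, and
$\mathcal J=\{-1,0,1,\dots,2J-1\}$ in the irrational case. The numbers $rj$,
$j\in\mathcal J$, are distinct modulo $\pi$. So the functions
$z\mapsto\tan(z+rj)$ have distinct poles and are linearly independent over
$\bR$. Since the $\mu_{k,m}$ are linearly independent over $\bQ$, every
non--trivial rational combination of
\[
 \mu_{k,m}\tan(z+rj),\qquad(k,m)\in\Lambda,\quad j\in\mathcal J,
\]
is a non--zero meromorphic function of $z$. These numbers are therefore linearly
independent over $\bQ$ for all but countably many $z\in I$. For such $z$,
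Kronecker's theorem gives $\tau>0$ such that, for all $(k,m)\in\Lambda$,
\begin{equation}\label{eq:K1}
 \big|e^{i\tau\mu_{k,m}\tan(z+2rj)}-e^{i\Theta_j}\big|<\eta_0,\qquad0\le j<J,
\end{equation}
and, in the irrational case, also
\begin{equation}\label{eq:K2}
 \big|e^{i\tau\mu_{k,m}\tan(z+(2j-1)r)}-1\big|<\eta_0,\qquad0\le j\le J .
\end{equation}

The same $\tau$ works in a neighbourhood of $z$. Cover a compact subset of each
base, of nearly full measure, by finitely many such neighbourhoods, and make
them disjoint. We obtain finitely many narrower towers, each with its own value
of $\tau$ for which these inequalities hold on its whole base. They can be
chosen to cover $S$ up to a set of measure $\delta$. From now on only these
towers are used.

For $v$ on level $j$ of a tower, let $z(v)$ be the point of the base congruent
to $v-2rj$, and let $\tau(v)$ be the parameter of the tower. Take a smooth
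function $\vartheta$ with values in $[0,1]$ and compact support in the union of
the bases. Put $\alpha(v)=\alpha_0(v)\vartheta(z(v))$ on the towers and
$\alpha=0$ elsewhere, and extend these functions $\pi$--periodically. We choose
$\vartheta$ equal to one on most of each base, so that
$\int_0^\pi(1-\alpha)\,\rd v\le C\delta$. Finally, take $\beta$ as in
Lemma~\ref{lem:caps} with $0\le\beta\le1$ and $\int(1-\beta)\,\rd y\le\delta$.

\step{4} \emph{The measure.}
Let $N_0$ and $h$ be given by (\ref{eq:N0}), and put
\[
 R:=w/h=\delta^dN_0^{1/d}/M,\qquad
 s:=Rz(v),\qquad t:=Rz(v)\,a+\sqrt{2\tau(v)R}\;\varphi(y)\,b .
\]
Define
\[
 A:=|\cos v|^{-\lambda}\alpha(v)\beta(y),\qquad
 f:=\Pi_*\big(A\,H(s,t)\big),\qquad
 \rho(x):=1+\frac{c_0}M\sum_{i=1}^Mf(O_ix),
\]
where $c_0:=[2(1+\delta)(\overline W+\delta)]^{-1}$. By (\ref{eq:T}),
$\Pi_*A\le2\min\{W,T\}$. Together with $H\ge-1-\delta$ and (\ref{eq:rot}), this
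shows that $\rho\ge0$.

The function $f$ is the real part of a fixed finite linear combination of
functions of the type considered in Lemma~\ref{lem:caps}. There is one of them
for each tower and each $(k,m)\in\Lambda$, with
\[
 \xi=k+a\cdot m,\qquad\omega=\sqrt{2\tau}\;b\cdot m,\qquad\mu=\tau\mu_{k,m}.
\]
By part (b) of that lemma, $\int\rho\,\rd\sigma=1+O(R^{-d-1})$. Let $\nu$ be the
probability measure proportional to $\rho\sigma$. Again by part (b), $\nu$
satisfies condition (ii) of Lemma~\ref{lem:round} for large $N$, with a constant
that depends only on $d$.

\step{5} \emph{Caps of radius $r$ barely distinguish $\nu$ from $\sigma$.}
Fix a preimage $(v,y)$ of $x$ and consider its contribution to the main term in
Lemma~\ref{lem:caps}(a). This contribution vanishes unless one of the points
$v\pm r$ lies in a tower. Let $z$ be the corresponding base point, $\tau$ the
parameter of the tower, and $t=Rza+\sqrt{2\tau R}\,\varphi(y)b$. The other of
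the two points either lies on the adjacent level over the same $z$, or lies
outside $S$, where $\alpha_0=0$. By (\ref{eq:K1}) and (\ref{eq:match}), in
either case
\[
 U_+-U_-=\vartheta(z)\,e^{iR\xi z}
 \Big\{\big(\alpha_0(v+r)-\alpha_0(v-r)\big)e^{i\Theta}+O(\eta_0)\Big\},
\]
where the real number $\Theta$ does not depend on $(k,m)$ and the implied
constant is absolute. The contribution is therefore at most
$CR^{-\lambda-1}|\cos v|^{-\lambda}|\Sigma|$, where
\[
 \Sigma:=\sum_{(k,m)\in\Lambda}
 \frac{c_{k,m}\,e^{ikRz+im\cdot t}}{(k+a\cdot m)^{\lambda+1}}\;
 e^{-i\tau\mu_{k,m}\tan v}
 \Big\{\big(\alpha_0(v+r)-\alpha_0(v-r)\big)e^{i\Theta}+O(\eta_0)\Big\}.
\]
In the rational case $\alpha_0(v+r)=\alpha_0(v-r)$, so
$|\Sigma|\le C\eta_0\sum|c_{k,m}|\le C\eta$.

In the irrational case, (\ref{eq:K2}) and $|a\cdot m|\le\eta_0$ allow us to
replace $e^{-i\tau\mu_{k,m}\tan v}$ by $1$ and $k+a\cdot m$ by $k$, at a total
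cost of $C\eta$. The sum over $m$ then equals $H_k(t)$. By (\ref{eq:slow}) and
$|H_k|\le 2$,
\[
 |\Sigma|\le\eta\sum_{k=1}^Kk^{-\lambda-1}|H_k(t)|+C\eta\le C\eta ,
\]
with a constant independent of $K$, because $\lambda>0$.

In view of (\ref{eq:T}) we have shown that, uniformly in $x$,
\[
 \Big|\int_{B(x,r)}f\,\rd\sigma\Big|
 \le C\eta R^{-\lambda-1}\min\{W(x),T\}+o(R^{-\lambda-1}).
\]
Now average over the rotations using (\ref{eq:rot}). Since
$R\ge\delta^dN^{1/d}/M$ and $1-(\lambda+1)/d=\gamma$, for large $N$ we get
\begin{equation}\label{eq:hidden}
 \sup_xN\,|\nu(B(x,r))-\sigma(B(x,r))|\le C\eta NR^{-\lambda-1}
 \le C\delta N^\gamma .
\end{equation}

\step{6} \emph{The measure $\nu$ is concentrated.}
Let $Y\subset\bS^d$ be the image under $\Pi$ of the set of those $(v,y)$ in the
support of $A$ at which (\ref{eq:peak}) holds. Let $Y_h$ be its
$h$--neighbourhood.

Move a point of $Y$ by at most $h$. For large $N$ its coordinate $v$ stays on
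the same level. The variable $s$ changes by at most $Rh=w$, and $t$ changes by
at most $|a|w+o(1)$. By the last requirement in step 2$^0$, $\psi(t)$ does not
change. So every point of $Y_h$ has a preimage on some level at which
\begin{equation}\label{eq:2w}
 \dist(s+\psi(t),2\pi\bZ)\le2w .
\end{equation}
Fix $y$ and a level of length $\ell$. For large $N$ the function
$v\mapsto\psi(t)$ has at most $1+\sum_k(1+k|a_k|R\ell/\pi)\le R\ell$ intervals
of constancy on this level. On such an interval of length $\ell'$, the set where
(\ref{eq:2w}) holds has measure at most $(2+R\ell')\,4w/R$. The sum over the
intervals is at most $12w\ell$. Summing over the levels and integrating in $y$
gives $\sigma(Y_h)\le Cw$.

Partition $\bS^d$ into at most $Ch^{-d}$ cells of equal measure and diameter at
most $h$. Let $E$ be the union of the cells that meet $\bigcup_iO_i^{-1}Y$. Then
$\sigma(E)\le CMw$, so the number of cells in $E$ is at most
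\[
 CMwh^{-d}=C\delta N_0 .
\]

By Lemma~\ref{lem:pattern}(a), outside $E$ we have $\rho\le\rho_1$, where
\[
 \rho_1(x):=1+\frac{c_0}M\sum_{i=1}^M
 \Pi_*\Big(A\big\{-1+(1-\chi(t))+2\delta\big\}\Big)(O_ix).
\]
By (\ref{eq:rot}), $\rho_1\ge0$ on the whole sphere. The measure $W\rd\sigma$ has
a bounded density with respect to $\rd v\,\rd y$. Hence the choice of $\alpha$
and $\beta$ gives
\[
 2\overline W-C\delta\le\int\Pi_*A\,\rd\sigma\le2\overline W .
\]
Next, $1-\chi(t)\le\sum_k(1-\chi_k(t_k))$. On each level $t_k$ is an affine
function of $v$ with slope $a_kR$, and $|a_k|R\to\infty$. By
Lemma~\ref{lem:pattern}(b), it follows that
$\int\Pi_*\big(A(1-\chi(t))\big)\rd\sigma\le C\delta$ for large $N$. Altogether,
\[
 \int_{\bS^d\setminus E}\rho\,\rd\sigma\le\int\rho_1\,\rd\sigma
 \le1-2c_0\overline W+C\delta\le C\delta .
\]
Thus condition (i) of Lemma~\ref{lem:round} holds, with $C_0$ independent of
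$\delta$.

\step{7} Lemma~\ref{lem:round} and (\ref{eq:hidden}) now give
\[
 \limsup_{N\to\infty}N^{-\gamma}\Delta_\infty(N,r)
 \le C\big(\delta^{\gamma(1-\gamma)}+\delta\big).
\]
Letting $\delta\to0$ completes the proof.
\epr

\end{document}
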